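# One periodic polygonal channel with every transport exponent and every spectrum of moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slicer map of Salari, Rondoni, Giberti and Klages is a non-chaotic model of polygonal billiards. It achieves every transport exponent in $(0,2)$ through a rule that changes from cell to cell. We obtain all these exponents in an actual billiard, one fixed periodic channel with right-angled zigzag walls. For every $\gamma\in(0,2)$ there is a dense set of beam directions in which every moment $\langle|\Delta x(t)|^p\rangle$ is comparable to $t^{p\gamma/2}$ at all large times. Superpositions of beams realize every spectrum of moment exponents permitted by convexity and finite speed. One explicit superposition has the moment asymptotics of the slicer map, with a generalized diffusion coefficient in closed form. Conversely, we prove that the spectrum of a single beam in any rational periodic polygonal billiard is linear whenever it exists. The slicer spectrum therefore requires infinitely many directions.

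> **Flat walls split a beam of particles without making nearby trajectories separate exponentially. Which transport laws can this splitting produce? We show that a staircase-shaped corridor already produces all possible exponents, and that turning the beam is enough to select among them. We also show that different moments can obey genuinely different scaling laws only if the source emits in infinitely many directions.**

## I. Introduction

Transport is commonly described by the growth of the moments of the displacement, $\langle|\Delta x(t)|^p\rangle\approx t^{\nu(p)}$. The exponent $\gamma=\nu(2)$ of the mean square displacement (MSD) distinguishes subdiffusion ($\gamma<1$), normal diffusion ($\gamma=1$) and superdiffusion ($\gamma>1$). A nonlinear spectrum $\nu$ is called strong anomalous diffusion [1]. Simulations of periodic polygonal channels show a wide variety of such behaviors [2–4].

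Salari, Rondoni, Giberti and Klages [5] introduced the slicer map as a solvable substitute for these billiards. Its even moments grow like $n^{p-\alpha}$ for $0<\alpha<2$. The map is neither translation invariant nor time reversible, and the power law is inserted through the positions of its discontinuities. Its authors asked whether such a map can be extracted from a billiard. Later work treated its correlations [6], its "fly-and-die" variant [7], and general slicer sequences and two-branch spectra [8]. In these slicer models the distribution of flight lengths remains part of the dynamical rule.

Rigorous results on billiards mostly concern the wind-tree model. There the pointwise rate $\limsup\log(\text{distance})/\log t$ equals $2/3$ in almost every direction [9], and the time-averaged distance has the same exponent [10]. The closest result to ours is due to Crovisier, Hubert, Lanneau and Pardo [11]: for rational obstacles, the pointwise rate takes every value in $[0,1]$ as the direction varies. Such a limit superior does not determine the ensemble moments at any given time. Variance asymptotics are known for typical and for self-similar translation flows [12], with an exponent dictated by the flow.

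We work with the moments themselves and prove four results.

1. In one fixed channel, a single beam realizes any prescribed exponent, and even any prescribed growth function from a large class. The bounds are two-sided, hold for all moments and all large times, and lose only constant factors (Theorem 2).
2. Superpositions of beams in that channel realize every possible spectrum (Theorem 3).
3. An explicit superposition reproduces the slicer's power laws, its logarithmic regime and its localization (Theorem 4).
4. No finite periodic slicer map, and no single beam in a rational periodic billiard, has a nonlinear spectrum (Theorem 5).

Section II contains the constructions and the slicer example. Section III proves the obstruction, and Section IV concludes.

## II. The zigzag dynamics

### A. Theory

The channel is the union of the unit squares
$$Q_{2k}=[k,k+1]\times[k,k+1],\qquad Q_{2k+1}=[k+1,k+2]\times[k,k+1],\qquad k\in\mathbb Z .$$
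It has parallel sawtooth walls with right angles, as in [2,4]. Particles have unit speed and are reflected specularly. We discard the null set of trajectories that hit a vertex. Let $x$ be the coordinate along the axis $(1,1)/\sqrt2$, and let $\Delta x(t)=x(t)-x(0)$.

The *beam* of direction $\theta\in[0,\pi/2]$ has uniform initial position in $Q_0\cup Q_1$ and velocity $(\pm\cos\theta,\pm\sin\theta)$, with the four sign choices equally likely. It is stationary modulo the period of the channel. A *fan* is a mixture of countably many beams. When the limit exists, we set
$$\nu(p)=\lim_{t\to\infty}\frac{\log\langle(1+|\Delta x(t)|)^p\rangle}{\log t}. \tag{1}$$
We write $f\asymp g$ if $f/g$ stays between two positive constants for large arguments.

**Remark 1.** By Hölder's inequality and $|\Delta x(t)|\le t$, the spectrum of any ensemble is convex, vanishes at $0$, and has slopes in $[0,1]$. We call such functions on $[0,\infty)$ *admissible*.

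**Coding.** In each square, measure the two coordinates from the sides that the particle is moving away from. The resulting point $z$ follows the linear flow on the unit torus with velocity $(\cos\theta,\sin\theta)$. Record a letter $H$ when the particle reaches a vertical side of its square, and $V$ when it reaches a horizontal side. This *cutting sequence* depends only on $z$ and $\theta$.

The *state* $s$ consists of the parity of the square's index and the two signs of the velocity. In a beam, $z$ and $s$ are independent and uniform. Each letter changes the state, and changes the index of the square by an amount $d$:

| $s$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| parity, signs | e++ | o++ | o−+ | e−+ | e+− | o+− | o−− | e−− |
| $sH$ | 2 | 3 | 4 | 1 | 6 | 7 | 8 | 5 |
| $d_H(s)$ | 1 | 0 | −1 | 0 | 1 | 0 | −1 | 0 |
| $sV$ | 5 | 1 | 4 | 8 | 6 | 2 | 3 | 7 |
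| $d_V(s)$ | 0 | 1 | 1 | 0 | −1 | 0 | 0 | −1 |

Extend this to all words in $H^{\pm1},V^{\pm1}$ by $d_{WW'}(s)=d_W(s)+d_{W'}(sW)$. Put $\|W\|=\max_s|d_W(s)|$. Then $\|WW'\|\le\|W\|+\|W'\|$ and $\|W^{-1}\|=\|W\|$. If $W$ consists of the first $n=\lfloor(\cos\theta+\sin\theta)t\rfloor$ letters, then
$$\Delta x(t)=d_W(s)/\sqrt2+O(1), \tag{2}$$
with an absolute error bound.

The central symmetry of the channel exchanges $1\leftrightarrow7$, $2\leftrightarrow8$, $3\leftrightarrow5$ and $4\leftrightarrow6$. It commutes with both letters and reverses displacements. Hence $d_W$ is determined by its values on the states $1,2,3,4$.

**Renormalization.** A *move* replaces one word of a pair $(A,B)$ by $AB$ or $BA$. The *slope* of a word is its number of $V$'s divided by its number of $H$'s. We use the classical description of cutting sequences by Euclid's algorithm [13]. For a pair obtained from $(H,V)$ by moves, it gives the following facts.

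- If $\tan\theta$ lies between the slopes of $A$ and $B$, every cutting sequence of direction $\theta$ is a concatenation of blocks $A$ and $B$. Successive moves give nested decompositions.
- If $\tan\theta$ equals one of the two slopes, only the corresponding block occurs.
- The slope intervals are the nested Stern–Brocot intervals, and every open interval of positive numbers contains one. They shrink to a point if both members of the pair are replaced infinitely often.

Call such a pair *adapted* if $sA=sH$ and $sB=sV$ for all $s$. For an adapted pair write $a_s=d_A(s)$, $b_s=d_B(s)$ and
$$u=a_1+a_2+a_3+a_4,\quad w=a_1+b_2,\quad N=\max(\|A\|,\|B\|),\quad \ell=|A|+|B|,$$
where $|A|$ is the number of letters. The pair $(H,V)$ has $(u,w)=(0,2)$.

We need two compositions of moves, the second for any integer $k\ge1$:
$$K(A,B)=\big((A^4B)^4A,\ A^4B\big),\qquad G_k(A,B)=(A',\,A'^3AB),\quad A'=(AB)^{3k}A .$$
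The first lengthens the words without changing $(u,w)$, and the second is almost ballistic. Combining neutral and expanding renormalizations is also the idea behind [11].

**Proposition 1.** *Both $K$ and $G_k$ send adapted pairs to adapted pairs. With primes denoting the new values:*

*(i) Under $K$, $\ (u',w')=(u,w)$, $\ N'\le N+|u|$ and $5\ell\le\ell'\le21\ell$.*

*(ii) Under $G_k$,*
$$u'=u+4kw,\quad w'=u+(4k+1)w,\quad N'\le N+|u|+7k|w|,\quad 13\ell\le\ell'\le(12k+5)\ell .$$

*(iii) Every open interval of positive numbers contains both slopes of an adapted pair with $w\ne0$ and $0\le u/w\le1$.*

*Proof.* Put
$$r_1=a_2+a_4+b_1-b_4,\qquad r_2=a_1+a_3+b_2-b_3 .$$
By the table, the commutator $ABA^{-1}B^{-1}$ fixes state 4 and has the cycle $(1\,3\,8)$. Its other cycles are the symmetric images of these. Its total displacement along a cycle is the sum of $d_{AB}-d_{BA}$ over that cycle. This sum is $r_1$ for the fixed point and $2r_2-r_1$ for the 3-cycle.

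Thus the cube of the commutator fixes all states, and has zero displacement exactly when $r_1=r_2=0$. This is the case for $(H,V)$, and each move replaces the commutator by a conjugate. So $r_1=r_2=0$ for every adapted pair.

The displacement of $A$ along its cycle $(1\,2\,3\,4)$ is $u$. That of $B$ along $(1\,5\,6\,2)$ is $r_1+r_2-u=-u$. The word $AB$ fixes state 1 with displacement $w$, and its displacement along $(2\,4\,5)$ is $r_1-r_2+w=w$. Hence $A^4$, $B^4$ and $(AB)^3$ fix all states, and on the states $1,2,3,4$,
$$d_{A^4}=u(1,1,1,1),\quad d_{B^4}=u(-1,-1,1,1),\quad d_{(AB)^3}=w(3,1,-1,1). \tag{3}$$
In particular, $K$ and $G_k$ preserve adaptedness. The bounds on $\ell'$ follow by counting letters.

(i) By (3), the step $(A,B)\to(A,A^4B)$ sends $(u,w)$ to $(u,w+u)$. The step $(A,B)\to(B^4A,B)$ sends it to $(u,w-u)$. Each increases the norm of the word it changes by at most $|u|$. Their composition is $K$.

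(ii) By (3), $a'=a+kw(3,1,-1,1)$. So $u'=u+4kw$ and $\|A'\|\le\|A\|+3k|w|$. With $B'=A'^3AB$ we have $A'B'=A'^4AB$, so $w'=u'+w$. Also
$$B'=A'^4\cdot A^{-1}(AB)^{-3k}A\cdot B .$$
The middle factor is conjugate to a word fixing all states, so its norm is $3k|w|$. Therefore $\|B'\|\le|u'|+3k|w|+\|B\|$.

(iii) Choose a list of moves that brings both slopes into the interval. Moves act bijectively on the finite set of pairs of permutations of the states. Repeating the list a suitable number of times therefore gives an adapted pair, with slopes still in the interval.

We claim that $(u,w)\ne(0,0)$. The forms $r_1,r_2,w,u$ in the eight variables $a_1,\dots,a_4,b_1,\dots,b_4$ are independent, as one sees from the coefficients of $b_1,b_3,b_2$. Their common kernel thus has dimension four. It contains the vectors
$$a_s=g(sH)-g(s),\qquad b_s=g(sV)-g(s),$$
where $g$ is odd under the central symmetry. These vectors form a four-dimensional space, because $H$ and $V$ act transitively on the states. So they fill the kernel.

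If $u=w=0$, it follows that $d_W(s)=g(sW)-g(s)$ for every word $W$ in $A^{\pm1},B^{\pm1}$. Moves are invertible in the free group, so $HV$ is such a word. But $HV$ fixes state 1 with displacement 2, a contradiction.

If $u=0$, we are done. Otherwise, repeat the step $(A,B)\to(A,A^4B)$ until $0\le u/w\le1$. ∎

We can now prescribe the growth of all moments.

**Theorem 2.** *Let $F:[1,\infty)\to(0,\infty)$ be nondecreasing. Suppose that for some $C_0\ge1$ and $0<b\le b'<1$,*
$$C_0^{-1}\lambda^{b}\le F(\lambda t)/F(t)\le C_0\lambda^{b'}\qquad(\lambda,t\ge1). \tag{4}$$
*Then every open subinterval of $(0,\pi/2)$ contains a direction whose beam satisfies, for some $c,C>0$ and all large $t$,*
$$|\Delta x(t)|\le CF(t)\ \text{ for every particle},\qquad \operatorname{Prob}\big(|\Delta x(t)|\ge cF(t)\big)\ge c. \tag{5}$$
*Hence $\langle|\Delta x(t)|^p\rangle\asymp F(t)^p$ for every $p>0$. In particular, $F(t)=t^{\gamma/2}$ gives any transport exponent $\gamma\in(0,2)$.*

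*Proof. Choice of the direction.* Fix $k$ with $4k+1\ge C_0(12k+5)^{b'}$, and put $M=\max(21,12k+5)$. Start from a pair $(A_0,B_0)$ given by Proposition 1(iii). Obtain $(A_{j+1},B_{j+1})$ from $(A_j,B_j)$ by the rule
$$\text{apply } G_k \text{ if } |w_j|<F(\ell_j),\qquad\text{and apply } K \text{ otherwise.} \tag{6}$$
The slopes converge to a number $\tan\theta$, with $\theta$ in the required interval. The condition $0\le u_j/w_j\le1$ is preserved.

Consider the ratio $|w_j|/F(\ell_j)$. When it is below 1, the next step multiplies it by a factor in $[1,4k+2]$. Otherwise the factor lies in $[1/(21C_0),1]$. The ratio therefore stays between two positive constants:
$$c_1F(\ell_j)\le|w_j|\le c_1^{-1}F(\ell_j)\qquad(j\ge0). \tag{7}$$

*Upper bound.* We use the standard decomposition of an orbit into blocks [14]. Let $D(n)$ be the largest norm of a word of at most $n$ letters occurring in a cutting sequence of direction $\theta$. Let $J$ be the first index with $\ell_J>n$.

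Each block of level $j+1$ contains both $A_j$ and $B_j$, and consists of at most $M$ blocks of level $j$. A word of at most $n$ letters thus contains no block of level $J+1$. It splits into at most $2M$ blocks from each level $j\le J$, and at most $2\ell_0$ further letters. Proposition 1 gives $N_j\le N_0+(7k+1)\sum_{i<j}|w_i|$. Consequently
$$D(n)\le C\sum_{j=0}^{J}(J-j+1)|w_j| . \tag{8}$$
This holds for any sequence of steps $K$ and $G_k$.

By (4), $F(\ell_j)\le C_05^{-b(J-j)}F(\ell_J)$, and $\ell_J\le\max(\ell_0,Mn)$. So (7) and (8) give
$$D(n)\le C_1F(n)\qquad(n\ge1). \tag{9}$$
With (2), this proves the first part of (5).

*Lower bound.* By (4), there is $\Lambda_0\ge1$ with $c_1F(\Lambda_0n)\ge4C_1F(n)$ for all $n$. For large $n$, let $j$ be the first index with $\ell_j\ge\Lambda_0n$. Then $\ell_j\le\Lambda n$, where $\Lambda=M\Lambda_0$.

Since $|w_j|\le\|A_j\|+\|B_j\|$, one of these two blocks has norm at least $2C_1F(n)$. Cut it into at most $\Lambda$ words of length $n$ and a shorter remainder. By (9), one of the words of length $n$, say $Z$, satisfies
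$$\|Z\|\ge 3c_2F(n),\qquad c_2=C_1/(3\Lambda).$$

By (4) and (9), there is $\varepsilon\in(0,1)$, independent of $n$, with $D(\lfloor\varepsilon n\rfloor)\le c_2F(n)$ for large $n$. Shifting a window by at most $\varepsilon n$ letters changes its norm by at most $2c_2F(n)$. Hence every window of length $n$ that starts in the first $\lfloor\varepsilon n\rfloor$ letters of an occurrence of $Z$ has norm at least $c_2F(n)$.

The word $Z$ occurs in every block of level $j+1$, and those blocks have at most $M\Lambda n$ letters. So along every orbit of the torus flow, the next $n$ letters have norm at least $c_2F(n)$ during a fraction of time at least $c_3>0$, independent of $n$. Lebesgue measure on the torus is invariant, so the set of such $z$ has measure at least $c_3$.

For each such $z$, at least one of the eight equally likely states attains the norm. Equation (2) now gives the second part of (5). ∎

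**Remark 2.** The rule (6) is explicit. For normal diffusion one may start from $(H,V)$, apply $G_1$ when $w_j^2<\ell_j$, and apply $K$ otherwise. Laws such as $\langle\Delta x^2\rangle\asymp t\log t$ are also covered. By (5), a fixed fraction of the beam is at distance of order $F(t)$. In the slicer map, by contrast, the growth of the MSD comes from a vanishing fraction of the particles.

Next we superpose beams whose spreading is interrupted at different times. Weighting lifetimes by a power law is the mechanism of [5,7]. Here the billiard itself interrupts the motion.

**Theorem 3.** *Every admissible function $\nu$ is the spectrum (1) of a fan in the zigzag channel.*

*Proof.* For $\nu\equiv0$ take $\theta=0$. Otherwise, first fix $\beta\in(0,1)$ and $t_*\ge1$. Start from $(H,V)$, follow (6) with $F(t)=t^\beta$ while $\ell_j<t_*$, and then apply only $K$. Call the resulting direction $\theta(\beta,t_*)$.

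We have $|w_j|\le C\min(\ell_j,t_*)^\beta$ for all $j$, and (7) holds when $\ell_j\le t_*$. So (9) remains valid, and (8) also gives
$$1+|\Delta x(t)|\le C(1+\log t)^2\min(t,t_*)^\beta\qquad(t\ge1).$$
The proof of the lower bound in (5) used the lower bound in (7) only for $\ell_j\le\Lambda n$. It therefore still applies for $C\le t\le t_*/C$. All these constants depend only on $\beta$.

For $\alpha>0$, give the direction $\theta(\beta,2^m)$ the weight $(1-2^{-\alpha})2^{-\alpha m}$, $m\ge0$. Summing the upper bounds gives
$$\langle(1+|\Delta x(t)|)^p\rangle\le C_{\beta,\alpha}^{\,p+1}(1+\log t)^{2p+1}\,t^{\max(0,\beta p-\alpha)}\qquad(t\ge1,\ p>0). \tag{10}$$
For large $t$, the term with $2^m\in[Ct,2Ct)$ bounds this moment below by a positive multiple of $t^{\beta p-\alpha}$.

Now enumerate the rational pairs $(\beta_i,\alpha_i)\in(0,1)\times(0,\infty)$ with $\beta_ip-\alpha_i\le\nu(p)$ for all $p\ge0$. Where $\nu(p)>0$, a supporting line $\beta p-\alpha$ has $0<\beta\le1$ and $\alpha\ge0$. Decreasing $\beta$ and increasing $\alpha$ slightly shows that
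$$\nu(p)=\max\big(0,\ \sup_i(\beta_ip-\alpha_i)\big).$$
Mix the corresponding fans with weights proportional to $\exp(-i-C_{\beta_i,\alpha_i})$. For each $p$ the weighted constants in (10) are summable, so the upper limit in (1) is at most $\nu(p)$. The lower limit is at least $0$ and at least every $\beta_ip-\alpha_i$. ∎

### B. Example

For the slicer spectrum $\max(0,p-\alpha)$ there is an explicit fan with sharp asymptotics. Define directions and weights by
$$\tan\theta_m=\frac{18m^2}{18m^2+6m+1},\qquad \pi_m=m^{-\alpha}-(m+1)^{-\alpha},\qquad m\ge1. \tag{11}$$

**Theorem 4.** *For every $\alpha>0$, all regular trajectories of the fan (11) are periodic. The moment $\langle|\Delta x(t)|^p\rangle$ is bounded for $p<\alpha$ and is $\asymp\log t$ for $p=\alpha$. For $p>\alpha$, the limit*
$$T_{p,\alpha}=\lim_{t\to\infty}t^{\alpha-p}\langle|\Delta x(t)|^p\rangle$$
*exists in $(0,\infty)$. For $0<\alpha<2$, the generalized diffusion coefficient is*
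$$T_{2,\alpha}=\frac{8\alpha}{3\pi}\Big(\frac{9\sqrt2}{\pi}\Big)^{\alpha}\frac{(1-2^{-2-\alpha})\,\zeta(2+\alpha)}{\Gamma(3-\alpha)\sin(\pi\alpha/2)} . \tag{12}$$

*Proof. Confinement.* Put
$$P=HV,\qquad A=P^{3m}H,\qquad E=P^{3m-1}H=P^{3m}V^{-1},\qquad W=(AE)^{3m}A .$$
Moves lead from $(H,V)$ through $(H,P)$, $(E,P)$, $(E,A)$ and $(AE,A)$ to $(AE,W)$. The slope of $W$ is $\tan\theta_m$, so the cutting sequence is a repetition of $W$.

By (3) and the table, $d_A=m\sigma+d_H$ and $d_E=m\sigma+d_{V^{-1}}$, where
$$\sigma=d_{P^3}=2(3,1,-1,1,1,-1,-3,-1),\qquad d_{V^{-1}}=(-1,0,0,-1,0,1,1,0).$$
Reading $A,E,A,E,\dots$ takes the state around one of the loops
$$3\to4\to3,\qquad 1\to2\to6\to7\to8\to5\to1, \tag{13}$$
or around a symmetric image of one of them. The sum of $\sigma$ along each loop is zero. The remaining terms give total displacements $-2$ and $2$ respectively.

Hence $(AE)^3$ fixes all states and has displacements $(2,-2,-6,-2)$ on the states $1,2,3,4$. The word $W$ permutes the states as $H$ does, and
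$$\sum_{s=1}^4d_W(s)=-8m+8m=0 .$$
So $W^4$ fixes all states with zero displacement, and the trajectories are periodic. The word $W$ consists of $m$ copies of $(AE)^3$, each of norm 6 and length $36m$, followed by $6m+1$ letters. Therefore
$$|\Delta x(t)|\le\min(t,Cm)\quad\text{in the beam }\theta_m. \tag{14}$$

*Scaling limit.* Put $t_m=3\sqrt2\,m$. Each segment $A$ or $E$ lasts a time $t_m+O(1)$. During a segment that begins in state $s$, the coordinate $x$ moves with velocity $\sigma(s)/6$, up to a total error $O(1)$.

Define a random step function $v$, constant on the intervals $[i,i+1)$, as follows.

- With probability $1/4$ it repeats the values $\frac13,-\frac13$.
- With probability $3/4$ it repeats the values $1,\frac13,-\frac13,-1,-\frac13,\frac13$.

These are the velocities along the loops (13). The symmetric loops give shifts of the same sequences. With $U$ independent and uniform on $[0,6]$, put
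$$\xi(\tau)=\int_0^\tau v(U+\tau')\,d\tau',\qquad g_p(\tau)=\langle|\xi(\tau)|^p\rangle .$$
The function $g_p$ is continuous, 6-periodic, positive on $(0,1]$, and at most $\tau^p$.

In the beam $\theta_m$, consider the type of the current segment, the state at its beginning, and the elapsed fraction of it. These are independent and uniform, up to $O(1/m)$ in total variation.

A trajectory of duration $t$ meets $O(r)$ segments, where $r=1+t/m$. The alternation of $A$ and $E$ fails only once in $6m+1$ segments. Thus we can couple the beam with $\xi$ so that
$$\Delta x(t)=t_m\,\xi(t/t_m)+O(r)$$
outside an event of probability $O(r/m)$. With (14), the average over this beam satisfies
$$\langle|\Delta x(t)|^p\rangle_m=t_m^p\big(g_p(t/t_m)+o(1)\big)\quad\text{uniformly as } m\to\infty,\ t/m^2\to0. \tag{15}$$

*Summation.* We have $\pi_m\sim\alpha m^{-1-\alpha}$. So (14) gives boundedness for $p<\alpha$, and the bound $C\log t$ for $p=\alpha$.

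For the lower bound at $p=\alpha$, take a range $2^i\le m<2^{i+1}$ with $t^{2/3}\le2^i\le t/200$. The numbers $t/t_m$ cross an interval of length greater than 18, in mutually comparable steps of size $O(t^{-1/3})$. A fixed fraction of them therefore lie in $[\frac12,1]+6\mathbb Z$. By (15), the range contributes at least a positive constant. There are $\asymp\log t$ such ranges.

For $p>\alpha$, write the sum over $m$ as an integral over $y$, with $m=\lceil yt\rceil$. After multiplication by $t^{\alpha-p}$, (14) bounds the integrand by $C(1+y^{p-1-\alpha})$ on $(0,1)$ and by $Cy^{-1-\alpha}$ on $[1,\infty)$. Dominated convergence, (15) and the substitution $\tau=1/(3\sqrt2\,y)$ give
$$T_{p,\alpha}=\alpha(3\sqrt2)^\alpha\int_0^\infty\tau^{\alpha-p-1}g_p(\tau)\,d\tau\in(0,\infty). \tag{16}$$

Finally, the correlation $\langle v(U)v(U+\tau)\rangle$ is even, 6-periodic, and linear between integers. Its values at $\tau=0,1,2,3$ are $\frac13,\frac19,-\frac19,-\frac13$. It is therefore the triangular wave
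$$\frac8{3\pi^2}\sum_{k\ge1\text{ odd}}\frac{\cos\omega_k\tau}{k^2},\qquad \omega_k=\frac{\pi k}3 .$$
Integrating twice gives
$$g_2(\tau)=\frac{16}{3\pi^2}\sum_{k\ge1\text{ odd}}\frac{1-\cos\omega_k\tau}{k^2\omega_k^2}.$$
The terms are nonnegative, so we may integrate term by term in (16), using
$$\int_0^\infty\tau^{\alpha-3}(1-\cos\omega\tau)\,d\tau=\frac{\pi\,\omega^{2-\alpha}}{2\Gamma(3-\alpha)\sin(\pi\alpha/2)} .$$
This yields (12). ∎

For instance, $\alpha=1$ gives normal diffusion, with $\langle\Delta x(t)^2\rangle/t\to21\sqrt2\,\zeta(3)/\pi^2$. The value $\alpha=1/3$ gives the exponent $5/3$ discussed in [5].

## III. A slicer map from a single beam?

Single beams in the zigzag channel realize $\nu(p)=\beta p$ for every $\beta\in[0,1]$:

1. $\beta=0$: localization, at $\theta=0$.
2. $0<\beta<1$: subdiffusion, normal diffusion or superdiffusion, in a dense set of directions for each $\beta$.
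3. $\beta=1$: ballistic motion, at $\theta=\pi/4$.

Our nonlinear spectra used infinitely many directions. We now show that no choice of rational polygon can avoid this.

A *finite periodic slicer map* is a map $S(y,x)=(Ty,\,x+f(y))$. Here $T$ exchanges $d<\infty$ half-open subintervals of $[0,1)$ by translations, and $f$ is constant on each of them. The initial point $y$ is uniform. The displacement is $X_n=\sum_{i<n}f\circ T^i$.

A periodic polygonal billiard, with finitely many walls per bounded cell, is *rational* if the reflections of velocity at its walls generate a finite group. A beam has uniform position in a cell and uniform velocity on one orbit of that group.

**Theorem 5.** *Consider a finite periodic slicer map, or a beam in a rational periodic polygonal billiard. Suppose that the limit (1) exists for an unbounded set of orders $p$, for instance the even integers. Then it exists for all $p>0$, and $\nu(p)=\beta p$ for some $\beta\in[0,1]$.*

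No ergodicity or Diophantine condition is assumed. The idea is that a branch $\beta p-\alpha$ with $\alpha>0$ needs rare events whose probabilities decay steadily across all time scales. An interval exchange has only boundedly many such probabilities available at a given scale.

*Proof.* Let $\mathcal P$ be the given set of orders. If $\nu\le1$ on $\mathcal P$, monotonicity of $L^p$ norms gives $\nu(q)=0$ for every $q>0$. So we may discard small orders and assume that $\nu(p)>1$, and hence $p>1$, on $\mathcal P$.

*Step 1: maximal displacements.* For a slicer map and integers $1\le m\le L$, put
$$Y_{m,L}=1+\max\{|X_j-X_i|:\ 0\le i\le j\le L,\ j-i\le m\},\qquad Y_m=Y_{m,m}.$$
Binary expansion of the time and stationarity of the increments give the classical chaining bound
$$\Big\langle\max_{i\le2^r}|X_i|^p\Big\rangle^{1/p}\le\sum_{j=0}^r2^{(r-j)/p}\,\langle|X_{2^j}|^p\rangle^{1/p}.$$
Since $\nu(p)>1$, it follows that
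$$\langle Y_m^p\rangle=m^{\nu(p)+o(1)}\qquad(p\in\mathcal P). \tag{17}$$

For a billiard beam, the flow modulo periods unfolds to a straight-line flow on a compact translation surface. Such a flow is a suspension of a finite interval exchange $T$, with positive piecewise constant return time [15]. Let $f$ record the axial lattice displacement between successive returns. Then $\Delta x(t)=X_{n(t)}+O(1)$, where the number of returns satisfies $n(t)\asymp t$ uniformly.

The chaining bound applies to $\Delta x$ itself. Moreover, the beam induces a density on $[0,1)$ that is bounded above and below. Hence (17) holds for this $T$ and $f$ as well, and the rest of the proof covers both cases.

*Step 2: boundedly many towers.* This step is a version of a standard count for interval exchanges [16]. Let $\Sigma$ be the set of left endpoints of the $d$ exchanged intervals. The points of $\bigcup_{0\le i<L}T^{-i}\Sigma$ cut $[0,1)$ into half-open intervals, on each of which $f,\dots,f\circ T^{L-1}$ are constant.

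Call such an interval *exceptional* if it has an endpoint in $\Sigma\cup\{1\}$, or if its interior meets $T^{-L}\Sigma$. There are at most $3d$ exceptional intervals. Every other interval is mapped by $T$ onto an interval of the same partition.

Each interval reaches an exceptional one in fewer than $L$ steps, because its left endpoint reaches $\Sigma$. Group the intervals by the first exceptional interval they reach. Since $T$ is injective, this partitions $[0,1)$ into at most $3d$ towers
$$R_k=I_k\cup TI_k\cup\dots\cup T^{h_k-1}I_k,\qquad h_k\le L .$$
The towers depend on $L$ but not on $m$.

Let $y_k(m)=\max_{R_k}Y_{m,L}$. The function $Y_{m,L}$ is constant on each level of a tower. Every point of $R_k$ visits every level within fewer than $L$ steps forward or backward. Therefore
$$Y_{m,L}\le y_k(m)\le Y_{m,3L}\circ T^{-L}\quad\text{on }R_k .$$

Every subinterval of $[0,3L]$ of length at most $m$ lies in one of at most $6L/m$ windows $[im,(i+2)m]$. Also $Y_{2m}\le Y_m+Y_m\circ T^m$. Integrating, we obtain
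$$\langle Y_m^p\rangle\le\sum_k|R_k|\,y_k(m)^p\le 6\cdot2^p\,\frac Lm\,\langle Y_m^p\rangle, \tag{18}$$
where $|R_k|$ is the Lebesgue measure of $R_k$.

*Step 3: comparison of two time scales.* Let $L\to\infty$ along a sequence on which the number of towers is constant and the limits
$$\alpha_k=\lim\frac{-\log|R_k|}{\log L}\in[0,\infty]$$
exist. These finitely many numbers are now fixed. At least one of them is zero.

Given $\delta\in[0,1)$, take $m=\lceil L^{1-\delta}\rceil$. Pass to a subsequence on which $\eta_k(\delta)=\lim\log y_k(m)/\log L\in[0,1]$ exists for every $k$. By (17) and (18),
$$(1-\delta)\nu(p)\le\max_k\big(p\,\eta_k(\delta)-\alpha_k\big)\le(1-\delta)\nu(p)+\delta\qquad(p\in\mathcal P). \tag{19}$$
For large $p$, the maximum is attained by a single affine function. The case $\delta=0$ thus shows that $\nu(p)=\beta p-\alpha$ for all large $p\in\mathcal P$, with $\beta\in[0,1]$ and $0\le\alpha<\infty$.

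Now take $\delta>0$. By (19), the affine function that dominates for large $p$ has slope $(1-\delta)\beta$. Comparing constant terms, its index $k$ satisfies
$$(1-\delta)\alpha-\delta\le\alpha_k\le(1-\delta)\alpha .$$
If $\alpha>0$, the interval $[\alpha-(1+\alpha)\delta,\ \alpha)$ therefore contains one of the $\alpha_k$ for every small $\delta>0$. This is impossible for a finite set. Hence $\alpha=0$.

*Step 4: the remaining orders.* Given $q>0$, choose large $p_1,p_2\in\mathcal P$ with $q<p_1<p_2$. Monotonicity of norms bounds the upper limit in (1), at order $q$, by $\beta q$.

Write $p_1=\lambda q+(1-\lambda)p_2$. By Hölder's inequality, the lower limit is at least $\big(\beta p_1-(1-\lambda)\beta p_2\big)/\lambda=\beta q$. ∎

**Remark 3.** The proof also covers finite mixtures of beams, since a finite disjoint union of interval exchanges is again an interval exchange. In particular, the slicer's even moments $n^{p-\alpha}$ cannot arise from finitely many beams in any rational periodic billiard, even up to factors $n^{o(1)}$.

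## IV. Concluding remarks

The possible spectra of moments in rational periodic polygonal billiards are now classified. For a single beam they are exactly the functions $\beta p$ with $0\le\beta\le1$. For arbitrary distributions of directions they are exactly the admissible convex functions. All of them occur in one channel, whose dynamics is periodic, time reversible and non-chaotic.

For rational polygons, this answers the question of [5] at the level of moments. The slicer's scaling laws do occur in a billiard, by Theorem 4. By Theorem 5, they cannot come from the repeated splitting of one beam, and must involve the angular distribution of the source.

The directions constructed here are exceptional, and we do not determine the exponent for the uniformly distributed directions commonly used in simulations. Theorem 2 gives bounds up to constants and does not assert that the normalized moments converge. Theorem 5 concerns exponents that exist as limits. It does not apply to irrational polygons, where a single beam can generate infinitely many directions.
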